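\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28truemm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ML}{\mathcal{ML}_q}
\newcommand{\F}{\mathbf F}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sP}{\mathscr P}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\rk}{rank}
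\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\idx}{idx}

\title{$q$-middle Laplace transform of arbitrary rational systems\\ and its connection data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $q$-middle Laplace transform of Adachi and Nobukawa to all linear $q$-difference systems with rational coefficients. We determine exactly when it is invertible and when it preserves irreducibility over the field of rational functions, and we extend it to systems in several variables. For an irreducible system with arbitrary slopes, we compute the connection matrix and the Stokes data of the transform by Fourier--Mukai transforms on $\C^*/q^{\Z}$.

As applications, we obtain the compatibility with connection-preserving deformations, the correspondence of local data, and the invariance of the index of rigidity.
\end{abstract}

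\section{Introduction}

Katz's theory of rigid local systems \cite{Katz} rests on an invertible operation, middle convolution, which preserves irreducibility and the index of rigidity. For differential equations this operation factors through the Fourier--Laplace transform, which has the same properties \cite{BE,Arinkin}. Its matrix form is Harnad duality \cite{Harnad}. Yamakawa \cite{Yamakawa} developed this duality for finite poles of any order, and Adachi \cite{Adachi} treated Pfaffian systems under the name of middle Laplace transform.

For $q$-difference equations, middle convolution is due to Sakai and Yamaguchi \cite{SY}, and was reformulated by Arai and Takemura \cite{AT}. Adachi and Nobukawa \cite{AN} recently defined a $q$-middle Laplace transform for systems
\begin{equation}\label{eq:AN}
D_xu=\Bigl(A_\infty+\sum_{i=1}^m\frac{A_i}{x-t_i}\Bigr)u\qquad(A_\infty\text{ diagonal}).
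\end{equation}
They proved that it is invertible and preserves irreducibility, apart from the scalar equations $D_xu=\tau u$ \cite[Theorem 2.9]{AN}. Irreducibility means there that the matrices $A_\infty,A_1,\dots,A_m$ have no common invariant subspace. This is weaker than irreducibility over $\C(x)$, which is the notion relevant to solutions and Galois groups. The stronger property is not always preserved (Example \ref{ex:fail}). In \cite[Section 6.2]{AN} they ask for a more general duality compatible with connection-preserving deformations, for its effect on spectral types and on an index of rigidity, and for a version in several variables.

\medskip

In this paper we define the transform for every system $D_xu=A(x)u$ with rational $A$. The finite poles and the behaviour at infinity are arbitrary. Our first result (Theorem \ref{thm:main}) says that, apart from the same scalar equations, the transform of a system irreducible over $\C(x)$ is irreducible over rational functions \emph{if and only if} $A$ has the least number of finite poles in its rational gauge class. Each superfluous pole contributes one composition factor of rank one. Removing these factors gives a functor, and we find the exact class of systems on which it is invertible. The functor extends to compatible systems in several variables (Theorem \ref{thm:several}). Our second result (Theorem \ref{thm:RH}) computes the complete connection and Stokes data of the transform of an irreducible system, with no condition on slopes or resonances. It is a $q$-analog of Malgrange's description of the Stokes data of a Fourier transform \cite{Malgrange}.

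We use several ideas from earlier work. Minimal extensions are used as in \cite{Katz,Arinkin}. Herrad\'on Cueto \cite{HC} constructed them for additive difference equations, together with the two lattices at the ends of an orbit. Rains \cite{Rains1,Rains2} identified difference equations with arbitrary singularities with sheaves on noncommutative surfaces, where Fourier transforms come from a change of ruling. The existence of an abstract duality and the invariance of the dimension of moduli spaces belong to that theory, and we do not claim them as new. The description of connection data by filtered bundles on an elliptic curve is due to Kontsevich and Soibelman (see \cite[Section 1.5]{Mochizuki}), with a proof by Bridgeland and van der Put \cite{BP}. The expectation that the $\mathrm{SL}_2(\Z)$-symmetries of the quantum torus and of the elliptic curve should match is part of their picture. We have not found a proof of this in the literature, and we prove the case we need in Proposition \ref{prop:Mellin}.

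The paper is arranged as follows. Section \ref{sec:ML} contains the definition of the transform and the results on inversion and irreducibility. Section \ref{sec:several} treats several variables and deformations. In Section \ref{sec:RH} we compute the connection data, and in Section \ref{sec:idx} we apply the result to local data and the index of rigidity. Section \ref{sec:end} gives a summary and the remaining questions.

Throughout, $0<|q|<1$ and $(a)_\infty=\prod_{i\ge0}(1-aq^i)$. We write
\[
T_xf(x)=f(qx),\qquad D_x=\frac{1}{(q-1)x}(T_x-1),\qquad D_x^-=\frac{1}{(q^{-1}-1)x}(T_x^{-1}-1).
\]
The dual variable is $\xi$. The letter $K$ denotes any field containing $\C$.

\section{$q$-middle Laplace transform}\label{sec:ML}

We consider systems
\begin{equation}\label{eq:sys}
D_xu=A(x)u,\qquad A\in\mathrm{Mat}(n,K(x)).
\end{equation}
Equivalently, $T_xu=B(x)u$ with $B=I+(q-1)xA$. As usual we assume $\det B\not\equiv0$.

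\subsection{Definition of the transform}

Put
\[
\cA=K\langle x,\xi\rangle/(\xi x-qx\xi-1),\qquad y=1+(q-1)x\xi,\qquad \cB=\cA[y^{-1}].
\]
Then $yx=qxy$ and $\xi y=qy\xi$. These algebras can be read in two ways:
\[
\xi=D_x,\quad y=T_x\qquad\text{or}\qquad x=-q^{-1}D_\xi^-,\quad y=q^{-1}T_\xi^{-1}.
\]
Passing from the first reading to the second is the $q$-Laplace transform of operators in \cite{AN}. The substitution $(x,\xi,q)\mapsto(\xi,-qx,q^{-1})$ preserves the defining relation. The general results of this section use only that $q$ is not a root of unity, so they remain true with $x$ and $\xi$ exchanged.

The nonzero polynomials in any one of $x,\xi,y$ form an Ore set. Hence the localization $K(x)\otimes_{K[x]}M$ of a module $M$ is exact in $M$, and the elements killed by a nonzero polynomial in $x$ form a submodule, the \emph{$x$-torsion}. Let $r_x(M)$ be the dimension of the localization. We use the same terms for $\xi$ and $y$. For $0\ne f\in\cA$ we have $r_x(\cA/\cA f)=\deg_\xi f$ and $r_\xi(\cA/\cA f)=\deg_xf$. So a finitely generated module has finite $r_x$ if and only if it has finite $r_\xi$.

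A \emph{$q$-difference module in $x$} is a $\cB$-module which is a finite-dimensional vector space over $K(x)$, and likewise for $\xi$. The system \eqref{eq:sys} defines the module $V=\bigoplus_iK(x)u_i$ with $\xi u=Au$. Isomorphism of modules is rational gauge equivalence, and \emph{irreducible} always refers to these modules.

A \emph{lattice} is the $K[x]$-span $L$ of a basis of $V$. Put
\[
L^+=L+\xi L,\qquad d(L)=\dim_KL^+/L .
\]
For $L=\sum K[x]u_i$ we also write $d(A)$. It is the number of finite poles of $A$, counted as in the McMillan degree.

Let $w=(w_1,\dots,w_d)^T$ lift a basis of $L^+/L$. Then $(x-S)w=P(x)u$ with $S$ constant and $P$ polynomial. Dividing $P$ by $x-S$ and modifying $w$, we make $P$ constant. This gives
\begin{equation}\label{eq:rel}
(\xi-H(x))u=Qw,\qquad (x-S)w=Pu
\end{equation}
with $H$ polynomial and $P,Q,S$ constant, so that $A=H+Q(x-S)^{-1}P$. Let $M_L$ be the $\cA$-module with generators $u_i,w_j$ and relations \eqref{eq:rel}.

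\begin{definition}
The \emph{$q$-middle Laplace transform} of \eqref{eq:sys} is
\[
\ML^+(A)=K(\xi)\otimes_{K[\xi]}M_L .
\]
In other words, it is the system \eqref{eq:rel} with $x=-q^{-1}D_\xi^-$. Exchanging $x$ and $\xi$ defines the inverse transform $\ML^-$.
\end{definition}

If $H=A_\infty$ is constant, we can eliminate $u$ and obtain
\begin{equation}\label{eq:bounded}
D_\xi^-w=-q\bigl(S+P(\xi-A_\infty)^{-1}Q\bigr)w .
\end{equation}
For the system \eqref{eq:AN}, $w$ is the vector $(u/(x-t_i))_i$ reduced modulo $\bigoplus\ker A_i$, and \eqref{eq:bounded} is the transform of \cite{AN}.

\begin{lemma}\label{lem:ML}
Let $W=\sum Kw_j$.
\begin{itemize}
\item[(a)] $M_L=L\oplus(K[\xi]\otimes_KW)$ as a vector space, and $K(x)\otimes M_L=V$.
\item[(b)] $\ML^+(A)$ is a $q$-difference module in $\xi$.
\item[(c)] The number $r_\xi(M_L)-d(L)$ does not depend on the lattice $L\subset V$.
\end{itemize}
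\end{lemma}

\begin{proof}
(a) We make $N=L\oplus(K[\xi]\otimes W)$ into an $\cA$-module. Let $x$ act on $L^+=L\oplus W$ and $\xi$ act on $L$ as in $V$. Let $\xi$ act on the second summand by multiplication. Define recursively
\[
x\,\xi^{k+1}w=q^{-1}(\xi\,x\,\xi^kw-\xi^kw).
\]
The relation of $\cA$ holds on $L$ because it holds in $V$, and on the second summand by construction. The same formulas show that the elements $x^ku_i$ and $\xi^kw_j$ span $M_L$. The natural map $M_L\to N$ sends them to a basis, so it is an isomorphism. The subspaces
\[
M^k=L\oplus\bigoplus_{j<k}\xi^jW
\]
are $K[x]$-submodules with $M^{k+1}=M^k+\xi M^k$ and $\dim M^k/L=kd$. Hence $M_L/L$ is $x$-torsion.

(b) Since $r_x(M_L)$ is finite, so is $r_\xi(M_L)$. The module $M_L/yM_L$ is finitely generated over $\cA/\cA y\cong K[x^{\pm1}]$, and it is $x$-torsion because $yV=V$. So it is finite-dimensional, and hence $\xi$-torsion. Thus the semilinear map $y$ is surjective on $K(\xi)\otimes M_L$, and therefore bijective.

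(c) By (a) there is an exact sequence of $K[\xi]$-modules
\[
0\to K[\xi]\otimes_KL\xrightarrow{\ \xi\otimes1-1\otimes\xi\ }K[\xi]\otimes_KL^+\to M_L\to0 .
\]
For $L\subset L'$, compare the two sequences after tensoring with $K(\xi)$. This gives
\[
r_\xi(M_{L'})-r_\xi(M_L)=\dim L'^+/L^+-\dim L'/L=d(L')-d(L).
\]
Any two lattices are contained in a third one.
\end{proof}

\subsection{Properties of the transform}

\begin{definition}
A $q$-difference module in $x$ is \emph{exceptional} if it is irreducible and has nonzero $\xi$-torsion. Exchanging $x$ and $\xi$ gives the same notion for modules in $\xi$. We put $d(V)=\min_Ld(L)$ and call the system \eqref{eq:sys} \emph{minimal} if $d(A)=d(V)$.
\end{definition}

For $K=\C$, the exceptional modules are those of the scalar equations $D_xu=\tau u$, as in \cite{AN}. Every module is represented by a minimal system.

\begin{theorem}\label{thm:main}
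There are functors $\F^+$, from $q$-difference modules in $x$ to those in $\xi$, and $\F^-$, in the opposite direction, such that the following hold for every system \eqref{eq:sys} with module $V$.
\begin{itemize}
\item[(i)] $\F^+(V)$ is a subquotient of $\ML^+(A)$. The remaining composition factors are exceptional, and their ranks add up to $d(A)-d(V)$. In particular, $\ML^+(A)\cong\F^+(V)$ if and only if $A$ is minimal.
\item[(ii)] $\F^-\F^+(V)\cong V$ if and only if $V$ has no exceptional submodule and no exceptional quotient. The functors $\F^\pm$ are mutually inverse equivalences between the modules in $x$ and the modules in $\xi$ with this property.
\item[(iii)] Let $V$ be irreducible and not exceptional. Then so is $\F^+(V)$, and $\ML^+(A)$ is irreducible if and only if $A$ is minimal. In that case $\ML^-(\widehat A)\cong V$ for every minimal system $\widehat A$ representing $\ML^+(A)$.
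\end{itemize}
The same statements hold with $x$ and $\xi$ exchanged.
\end{theorem}

\begin{proof}
We first show that a nonzero $\cB$-module cannot be both $x$-torsion and $\xi$-torsion. Otherwise, for $m\neq0$, the space $\cA m=K[x]K[\xi]m$ is finite-dimensional, and $y$ is invertible on it. There $x$ is conjugate to $qx$ and $\xi$ to $q\xi$, so both are nilpotent. Take $v\ne0$ with $\xi v=0$. The formula $\xi x^kv=\frac{1-q^k}{1-q}x^{k-1}v$ shows that $x^kv\neq0$ for all $k$, a contradiction. Consequently a $\cB$-module has length at most $r_x+r_\xi$.

Call a $\cB$-submodule of $V$ \emph{full} if it spans $V$ over $K(x)$. Finite intersections of full submodules are full, and $\cB L$ is full and of finite length. So there is a least full submodule $V^{\min}$. For a morphism $\phi:V\to V'$, the module $V^{\min}\cap\phi^{-1}(V'^{\min})$ is full, so $V^{\min}$ is functorial. We define
\[
\F^+(V)=K(\xi)\otimes V^{\min},
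\]
and we define $\F^-$ symmetrically. Two facts follow from the definition.
\begin{itemize}
\item[(1)] A $\cB$-module $N$ with finite $r_x$ and $r_\xi$ equals $(K(x)\otimes N)^{\min}$ if and only if it has no nonzero $x$-torsion submodule or quotient.
\item[(2)] Localization matches the simple submodules (quotients) of $V^{\min}$ with the irreducible submodules (quotients) of $V$. If $V$ is irreducible, then $V^{\min}$ is simple and lies in every nonzero $\cB$-submodule of $V$. In this case $V$ is exceptional if and only if $r_\xi(V^{\min})=0$.
\end{itemize}

(i) The map $M_L[y^{-1}]\to V$ has $x$-torsion kernel and image $\cB L$, and $\cB L/V^{\min}$ is $x$-torsion. A simple $x$-torsion module has $r_\xi>0$, so it localizes to an exceptional module in $\xi$. This proves (i), except for the count of ranks. It also gives $r_\xi(M_L)\ge r_\xi(V^{\min})$ for all $L$. By Lemma \ref{lem:ML}(c), the count follows once we find one lattice for which equality holds.

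Take a lattice $L_0\subset V^{\min}$ and put $L_{k+1}=L_k^+$. The operator $\xi$ induces surjections $L_k/L_{k-1}\to L_{k+1}/L_k$, so $d(L_k)$ is eventually constant. After shifting the index we may assume that $d(L_k)=d$ for all $k\geq0$. Put $L=L_0$. The map $M_L\to V$ sends $M^k$ onto $L_k$, and both contain $L$ with codimension $kd$. So the map is injective, and $M_L[y^{-1}]=\cB L=V^{\min}$.

(ii) Suppose that $V$ has no exceptional submodule or quotient. By (2), $V^{\min}$ has no nonzero $\xi$-torsion submodule or quotient. By (1), $V^{\min}=(\F^+V)^{\min}$. Hence $\F^-\F^+V=V$ naturally, and $\F^+V$ has no exceptional submodule or quotient by (2).

Conversely, suppose that $V^{\min}$ has a simple submodule or quotient $N$ with $r_\xi(N)=0$. Then $(\F^+V)^{\min}$ is a subquotient of $V^{\min}/N$ in the first case, and of $\ker(V^{\min}\to N)$ in the second. Since $r_x(N)>0$, the rank of $\F^-\F^+V$ is smaller than $n$.

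(iii) The module $V^{\min}$ is simple with $r_x>0$ and $r_\xi>0$. So $\F^+V$ is irreducible and not exceptional. The rest follows from (i) and (ii).
\end{proof}

\begin{remark}
Up to a rescaling, \eqref{eq:bounded} is the Harnad dual of \cite{Yamakawa}. So the statement of \cite[Theorem 2.9]{AN} about constant subspaces and constant gauge transformations holds for every $A$ bounded at infinity, by \cite[Theorem 7]{Yamakawa}. That statement does not detect the extra factors in Theorem \ref{thm:main}(i).
\end{remark}

\subsection{A test for minimality}

Let $K=\C$. Write $p_z(X)$ for the number of poles (the local McMillan degree) of a rational matrix $X$ at $z$. Put $\widehat L=\C[[x]]\otimes L$.

\begin{proposition}\label{prop:test}
The system \eqref{eq:sys} is minimal if and only if the following hold.
\begin{itemize}
\item[(a)] $p_z\bigl(B(q^{k-1}x)\cdots B(qx)B(x)\bigr)=\sum_{j=0}^{k-1}p_{q^jz}(B)$ for all $z\in\C^*$ and $k\ge1$.
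\item[(b)] $\xi\widehat L\supset\widehat L$, and $\widehat L$ contains the kernel of $\xi$ on $\C((x))\otimes V$.
\end{itemize}
\end{proposition}

\begin{proof}
The number $d(L)$ is a sum of local terms $d_z(L)$, and a lattice can be modified independently at finitely many points. So we may minimize separately on each $q$-orbit in $\C^*$ and at $0$.

Fix $z\ne0$ and let $\Lambda_j$ be the localization of $y^jL$ at $z$. It is stationary for $j\to\pm\infty$, and the limits $\Lambda_{\pm\infty}$ do not depend on $L$. The function $\delta(\Lambda,\Lambda')=\dim(\Lambda+\Lambda')/\Lambda$ satisfies the triangle inequality. We have $\delta(\Lambda_j,\Lambda_{j+1})=p_{q^jz}(B)=d_{q^jz}(L)$, and $\delta(\Lambda_0,\Lambda_k)$ is the left side of (a). Hence the orbit contributes at least $\delta(\Lambda_{-\infty},\Lambda_{+\infty})$, with equality exactly when (a) holds on the orbit. Equality is attained by taking $\Lambda_j=\Lambda_{-\infty}$ for $j\le0$ and $\Lambda_j=\Lambda_{+\infty}$ for $j>0$.

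At $0$, some lattice satisfies (b). Indeed, $\C((x))\otimes V$ is a direct sum of pure modules \cite[Sections 1.3, 1.4]{PR}. On a summand of nonzero slope one of $y^{\pm1}$ is topologically nilpotent, and we take a lattice stable under it. On the summand of slope zero we take a basis in which $y$ is constant and has no eigenvalue $q^k$ with $k\ne0$. Now the count in Lemma \ref{lem:ML}(c), applied to $\xi:\widehat L\to\widehat L^+$, shows that kernel and cokernel are finite-dimensional for all $L$, and that
\[
d_0(L)=\text{const}+\dim\operatorname{coker}-\dim\ker .
\]
This is smallest exactly under (b).
\end{proof}

\begin{corollary}
Suppose that $A$ has at most a simple pole at $0$, that no eigenvalue of $B(0)$ equals $q^k$ with $k\neq0$, and that no pole of $B$ in $\C^*$ is $q^k$ times a pole of $B^{-1}$ with $k\ne0$. Then $A$ is minimal.
\end{corollary}

\begin{proof}
On each orbit, either $B$ has no pole, or only one point is singular, or $B^{-1}$ has no pole. In the last case $p_z=-\operatorname{ord}_z\det$ is additive. So (a) holds. Condition (b) holds because $y-1$ is bijective on $x^k\widehat L/x^{k+1}\widehat L$ for $k\ne0$.
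\end{proof}

\begin{example}\label{ex:fail}
Let $a,b,c\in\C^*$ be distinct modulo $q^\Z$, and let
\[
B=\frac{(1-ax)(1-bx)}{(1-qax)(1-cx)} .
\]
This scalar equation is of the form \eqref{eq:AN}, and $d(A)=2$. It is equivalent to the equation with $B=(1-bx)/(1-cx)$, so it is not exceptional and $d(V)=1$. Its transform has rank two and is irreducible in the sense of \cite{AN}. By Theorem \ref{thm:main} it is reducible over $\C(\xi)$.
\end{example}

\section{Systems in several variables}\label{sec:several}

Let a group $\Sigma$ act on $K$ by automorphisms over $\C$. It acts on $\cB$ through the coefficients. A \emph{$\Sigma$-system} is a $q$-difference module with an additive action of $\Sigma$ such that $\sigma(bv)=\sigma(b)\sigma(v)$ for $b\in\cB$. The main example is $K=\C(t_1,\dots,t_k)$ with $\Sigma$ generated by the shifts $T_{t_i}$. Then a $\Sigma$-system is a compatible rational system
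\[
T_xu=B(x,t)u,\qquad T_{t_i}u=B_i(x,t)u\quad(1\le i\le k).
\]

\begin{theorem}\label{thm:several}
The functors $\F^\pm$ send $\Sigma$-systems to $\Sigma$-systems. Suppose that $V$ is irreducible as a $\Sigma$-system and has no nonzero $\xi$-torsion. Then $\F^+(V)$ is irreducible as a $\Sigma$-system and has no nonzero $x$-torsion, and $\F^-\F^+(V)\cong V$ as $\Sigma$-systems.
\end{theorem}

\begin{proof}
Each $\sigma$ permutes the full submodules, so it preserves $V^{\min}$ and acts on $\F^+(V)$. The sum of the irreducible $q$-difference submodules of $V$ is $\Sigma$-stable, so it equals $V$. Thus $V$ is a direct sum of irreducible modules, none of them exceptional. Hence $V^{\min}=(\F^+V)^{\min}$ is a direct sum of simple modules with $r_x>0$ and $r_\xi>0$. Localization therefore matches its submodules with the $q$-difference submodules of $V$, and with those of $\F^+V$. All these identifications commute with $\Sigma$.
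\end{proof}

Following \cite{JS}, a connection-preserving deformation is a deformation realized by rational gauge transformations. Theorems \ref{thm:main}(i) and \ref{thm:several} give the following.

\begin{corollary}\label{cor:def}
If two minimal systems are rationally equivalent, then so are their $q$-middle Laplace transforms. If a minimal system over $K$ is part of a $\Sigma$-system, then so is its transform. In particular, $\ML^+$ sends connection-preserving deformations of minimal systems to connection-preserving deformations.
\end{corollary}

\begin{remark}
By \cite[Theorem 3.10]{AN}, the $q$-middle convolution is the composition of $\ML^+$, a twist by a power of $\xi$, a rescaling of $\xi$, and $\ML^-$. The two middle operations act on $\Sigma$-systems. Using $\F^\pm$ in place of $\ML^\pm$, we obtain a $q$-middle convolution in several variables. In the $x$-direction it agrees with the usual one whenever the two systems being transformed are minimal.
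\end{remark}

\section{Connection data}\label{sec:RH}

From now on $K=\C$. Let $E=\C^*/q^\Z$, and let $o\in E$ be the class of $1$. A coherent sheaf $\sG$ on $E$ is the same as a coherent analytic sheaf $\widetilde\sG$ on $\C^*$ with an action of $y$. Torsion sheaves have slope $\infty$.

\subsection{A review of connection data}

We use the following results of Sauloy \cite{Sauloy} and of van der Put and Reversat \cite[Sections 1.3, 1.4, 2]{PR}; see also \cite{BP}. The module $\C(\{x\})\otimes V$ has a unique finite increasing filtration, indexed by $\mathbb Q$, whose graded piece of index $\mu=a/r$ has a basis $e$ with
\begin{equation}\label{eq:pure}
ye=G(x)e,\qquad y^re=x^a\Omega e,\qquad G\in\mathrm{GL}(\C[x^{\pm1}]),\quad\Omega\in\mathrm{GL}(\C).
\end{equation}
The bundle on $E$ defined by $G$ is semistable of slope $\mu$. The same holds over $\C(\{x^{-1}\})$.

Let $\widetilde\sE^0$ be the $y$-invariant sheaf of meromorphic sections of $V$ on $\C^*$ which is freely generated by $u_1,\dots,u_n$ for small $|x|$. It does not depend on the basis. It descends to a bundle $\sE^0$ on $E$, filtered by subbundles $\sE^0_{\le\mu}$ with semistable graded pieces $\gr^0_\mu$. Using large $|x|$, we define $\sE^\infty$, $\sE^\infty_{\le\mu}$ and $\gr^\infty_\mu$. Put
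\[
\sE=\sE^0+\sE^\infty,\qquad \sZ=\sE/\sE^0,\qquad\sP=\sE/\sE^\infty .
\]
We call $(\sE;\sE^0_{\le\mu},\sE^\infty_{\le\mu})$ the \emph{connection data} of $V$. The filtered bundles encode the formal and Stokes data at $0$ and $\infty$, and their relative position is Birkhoff's connection matrix. The torsion sheaves $\sZ$ and $\sP$ record the zeros and poles of $B$ which cannot be removed by a gauge transformation. The connection data determine $V$ \cite[Theorem 1.2]{BP}.

Let $\Phi$ be the Fourier--Mukai transform on $E$ whose kernel is the Poincar\'e bundle with sections $f(qx,\lambda)=\lambda f(x,\lambda)$, $f(x,q\lambda)=xf(x,\lambda)$. It is an autoequivalence of the derived category, and it acts on (rank, degree) by $(r,a)\mapsto(a,-r)$. Let $\sG$ be semistable of slope $\mu$. Then $\Phi\sG$ for $0<\mu\le\infty$, and $\Phi\sG[1]$ for $\mu\le0$, is a semistable sheaf of slope $-1/\mu$, which is torsion for $\mu=0$. See \cite{Mukai} and \cite[Chapter 14]{Polishchuk}.

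\subsection{$q$-middle Laplace transform and Fourier--Mukai transform}

We define two operations on connection data. The operation $\mathfrak t$ keeps the filtered bundle $\sE^0$. It replaces $\sE^\infty$ by $\sE^\infty(o)$, whose step of index $\mu$ is $\sE^\infty_{\le\mu-1}(o)$.

For the second operation, consider the complex
\[
\sK=\bigl[\sE^0_{\le0}\oplus\sE^\infty_{\le0}\to\sE\bigr]
\]
in degrees $-1,0$. For $\nu\in\mathbb Q$ define a subcomplex by
\[
\sK^0_\nu=\begin{cases}
\bigl[\sE^0_{\le0}\to\sE^0_{\le-1/\nu}\bigr]&(\nu<0),\\[2pt]
\bigl[\sE^0_{\le0}\to\sE\bigr]&(\nu=0),\\[2pt]
\bigl[\sE^0_{\le0}\oplus\sE^\infty_{\le-1/\nu}\to\sE\bigr]&(\nu>0).
\end{cases}
\]
Define $\sK^\infty_\nu$ by exchanging the superscripts $0$ and $\infty$. The successive quotients of the filtration $\sK^0_\nu$ of $\sK$ are
\begin{equation}\label{eq:pieces}
\gr^0_\mu\ (\mu>0),\qquad\sZ,\qquad\gr^\infty_\mu[1]\ (\mu<0),\qquad\gr^\infty_0[1].
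\end{equation}
Hence $\Phi\sK$ is a sheaf and the $\Phi\sK^0_\nu$ are subsheaves. The graded piece of index $\nu$ is a semistable bundle of slope $\nu$, and the last quotient is torsion. The operation $\mathfrak m$ sends the given data to $(\Phi\sK;\Phi\sK^0_\nu,\Phi\sK^\infty_\nu)$.

\begin{theorem}\label{thm:RH}
Let $V$ be irreducible, not exceptional, and not equivalent to a scalar equation $T_xu=cu$ with constant $c$. Then the connection data of $\F^+(V)$, in the variable $\eta=(1-q)\xi$, are obtained from those of $V$ by applying $\mathfrak m\circ\mathfrak t\circ\mathfrak m$.
\end{theorem}

In the excluded case $T_xu=cu$ with $c\notin q^\Z$, the module $V^{\min}$ is $y$-torsion. So $\F^+(V)$ is again a scalar equation of this form.

We deduce the theorem from a statement about the Mellin transform. Let $\mathcal T=\C\langle x^{\pm1},y^{\pm1}\rangle=\cB[x^{-1}]$. For irreducible $V$, let $M=V^{\min}[x^{-1}]$ be its least nonzero $\mathcal T$-submodule. If $V$ is not of the form $T_xu=cu$, then $M$ has no $y$-torsion. In this case $\check V=\C(y)\otimes M$ is an irreducible $q$-difference module with variable $y$ and shift operator $x^{-1}$, and $M$ is its least nonzero $\mathcal T$-submodule.

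\begin{proposition}\label{prop:Mellin}
The connection data of $\check V$ are obtained from those of $V$ by applying $\mathfrak m$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:RH}]
We have $\check V=\C(y)\otimes V^{\min}$ and $\eta=(1-qy)x^{-1}$. Let $V'$ be the same space with variable $y$ and shift operator $\eta$. It is the tensor product of $\check V$ with the rank one module whose generator $g$ is shifted to $(1-qy)g$. The section $(qy)_\infty g$ is invariant. It has no zeros near $0$, and has simple zeros on $q^\Z$ near $\infty$. So the two bundles of the rank one module are $\cO$ and $\cO(o)$, and passing from $\check V$ to $V'$ is the operation $\mathfrak t$.

The least nonzero submodule of $V'$ over $\C\langle y^{\pm1},\eta^{\pm1}\rangle=\cB[\xi^{-1}]$ is $V^{\min}[\xi^{-1}]$. It has no $\eta$-torsion, because $V$ is not exceptional. So the Mellin transform of $V'$ is $\C(\eta)\otimes V^{\min}$ with shift operator $y^{-1}=qT_\eta$. Multiplication by $\eta$ identifies it with $\F^+(V)$. Now apply Proposition \ref{prop:Mellin} to $V$ and to $V'$.
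\end{proof}

\subsection{Proof of Proposition \ref{prop:Mellin}}

Choose the basis $u$ of $V$ inside $M$. We first note that
\begin{equation}\label{eq:Man}
\cO_{\C^*}\otimes_{\C[x^{\pm1}]}M=\widetilde\sE .
\end{equation}
Indeed, the elements of $V$ which are sections of $\widetilde\sE$ form a $\mathcal T$-submodule. It is nonzero, since $u_i$ is a section outside a finite set, so it contains $M$. Conversely, the stalks of $\widetilde\sE^0$ and $\widetilde\sE^\infty$ at any point are generated by $y^ju$ and $y^{-j}u$ for large $j$. The same statement holds for $\check V$, whose sheaves we denote by $\check\sE$, $\check\sE^0$, and so on.

Let $U$ be a disc with compact closure in $\C^*$, with coordinate $\lambda$, and put $R=\cO(U)$. For a space $X$ on which $y$ and $\lambda$ act, write $[X]$ for the complex $X\xrightarrow{y-\lambda}X$ in degrees $0,1$. Let $\Gamma(\sG)$ be the space of sections of the pull-back of $\widetilde\sG$ to $\C^*\times U$. Since $\C^*\times U$ is Stein, $\Gamma$ is exact and $[\Gamma(\sG)]$ computes the sections of $\Phi\sG$ over $U$. By \eqref{eq:Man} for $\check V$,
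\[
H^0[R\otimes_\C M]=0,\qquad H^1[R\otimes_\C M]=R\otimes_{\C[y^{\pm1}]}M=\check\sE(U).
\]
In both cases $U$ is identified with $qU$ by multiplication by $x$.

For $\sG\subset\sE$, let $\Gamma^0(\sG)\subset\Gamma(\sG)$ consist of the sections whose coordinates in the basis $u$ are holomorphic for small $|x|\neq0$ and have a pole of finite order along $x=0$. Define $\Gamma^\infty(\sG)$ in the same way at $\infty$. All arguments below are symmetric under $(x,y,\lambda)\mapsto(x^{-1},y^{-1},\lambda^{-1})$, which exchanges $0$ and $\infty$. Estimates are uniform for $\lambda$ in compact subsets of $U$, and $C$ denotes various constants.

\begin{lemma}\label{lem:qis}
The operator $y-\lambda$ is bijective on each of
\[
\Gamma^0(\sE)/\Gamma^0(\sE^0),\qquad\Gamma^0(\sE^0)/\Gamma^0(\sE^0_{\le0}),\qquad\Gamma(\sE^0_{\le\mu})/\Gamma^0(\sE^0_{\le\mu})\quad(\mu\le0).
\]
\end{lemma}

\begin{proof}
By Cartan's theorem B on $\C\times U$, the first quotient consists of the sections of $\widetilde\sZ$ on $\C^*\times U$ which vanish for small $|x|$. On it the series $-\sum_{j\geq0}\lambda^{-j-1}y^j$ is locally finite and gives the inverse.

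For the other two quotients, the same theorem lets us pass to the graded pieces. The basis \eqref{eq:pure} trivializes such a piece on all of $\C^*$. It suffices to invert $y^r-\lambda^r$, and we have
\[
y^{ri}(fe)=x^{ai}q^{ar\binom i2}f(q^{ri}x)\,\Omega^ie .
\]
If $a>0$, the series $-\sum_{i\ge0}\lambda^{-r(i+1)}y^{ri}$ therefore converges on $\cO(\C\times U)[x^{-1}]$ and gives the inverse.

Let $a\le0$. On Laurent coefficients, $(y^{-r}f)_k=q^{-rk}f_{k+a}\Omega^{-1}$. The quotient of $\cO(\C^*\times U)$ by $x^{1-N}\cO(\C\times U)$ consists of the sequences $(f_k)_{k\le-N}$ for which all the norms $\sup_k|f_k|\rho^{|k|}$, $\rho\ge1$, are finite. For each of these norms, $y^{-r}$ has norm at most $|q|^{rN}\|\Omega^{-1}\|$. So $1-\lambda^ry^{-r}$ is invertible for all large $N$. Take the direct limit over $N$.
\end{proof}

\begin{lemma}\label{lem:MV}
There is a natural isomorphism $\Phi\sK\cong\check\sE$.
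\end{lemma}

\begin{proof}
The sequence
\begin{equation}\label{eq:MV}
0\to R\otimes M\to\Gamma^0(\sE)\oplus\Gamma^\infty(\sE)\to\Gamma(\sE)\to0
\end{equation}
is exact. Indeed, a section in both $\Gamma^0(\sE)$ and $\Gamma^\infty(\sE)$ is rational in $x$ with a denominator independent of $\lambda$, so it lies in $R\otimes M$ by \eqref{eq:Man}. For surjectivity, take an annulus on which $u$ is a basis of $\widetilde\sE$. Split the Laurent series of $s\in\Gamma(\sE)$ there as $s_++s_-$, with nonnegative and negative powers of $x$. Then $s_+$ extends inwards as a series and outwards as $s-s_-$, so $s_+\in\Gamma^0(\sE)$. Likewise $s_-\in\Gamma^\infty(\sE)$.

By Lemma \ref{lem:qis}, the inclusions
\[
[\Gamma^0(\sE)]\supset[\Gamma^0(\sE^0_{\le0})]\subset[\Gamma(\sE^0_{\le0})]
\]
are quasi-isomorphisms, and similarly at $\infty$. They are compatible with the maps to $[\Gamma(\sE)]$. So \eqref{eq:MV} identifies $\Phi\sK(U)$ with $H^1[R\otimes M]$. All maps commute with restriction and with multiplication by $x$, so these identifications glue on $E$.
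\end{proof}

It remains to identify $\sG_\nu=\Phi\sK^0_\nu$ with $\check\sE^0_{\le\nu}$.

\begin{lemma}\label{lem:series}
Every section of $\sG_\nu$ over $U$ is represented by some $m\in R\otimes M$ of the form $m=(y-\lambda)\hat s$, where $\hat s=\sum_{k\ge k_0}c_k(\lambda)x^{-k}u$ is a formal Laurent series at $\infty$ with
\begin{equation}\label{eq:gevrey}
|c_k|\le C^k|q|^{-\nu k^2/2}\qquad(k\gg0).
\end{equation}
\end{lemma}

\begin{proof}
For $\nu\ne0$ write $\mu=-1/\nu=a/r$, where $r>0$ is a common denominator of $\mu$ and all slopes. Lift the bases \eqref{eq:pure} to a basis $e$ of the step of index $\mu$ of the slope filtration, and write $y^re=Y(x)e$. The matrix $Y$ is block triangular, with diagonal blocks $x^{a'}\Omega'$ where $a'\le a$. Rescale the blocks of $e$ by suitable powers of $x$. Then $Y^{-1}=O(x^{-a})$ if we work at $0$, and $Y=O(x^a)$ if we work at $\infty$.

\emph{Case $\nu\le0$.} Put $\sE^0_{\le\mu}=\sE$ if $\nu=0$. By Lemma \ref{lem:qis}, the section is given by some $s\in\Gamma(\sE^0_{\le\mu})$ with $(y-\lambda)s\in\Gamma^0(\sE^0_{\le0})$. Write $s=s_++s_-$ as above. Under Lemma \ref{lem:MV}, the section corresponds up to sign to
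\[
m=(y-\lambda)s_-=(y-\lambda)s-(y-\lambda)s_+\in R\otimes M .
\]
Take $\hat s=s_-$. It converges near $\infty$, which gives \eqref{eq:gevrey} for $\nu=0$.

Let $\nu<0$, so that $a>0$. We split on a small annulus, so $s_-$ is the principal part of $s$ at $0$. Write $s=fe$. Since $(y^r-\lambda^r)s$ is meromorphic at $0$, we have for some $N$
\[
|f(q^rx)|\le C|x|^{-a}\bigl(|f(x)|+|x|^{-N}\bigr).
\]
Iterating, we get $|s|\le C^j|q|^{-\mu j^2/2}$ on $|x|=|q|^j$ for large $j$. Cauchy's inequality gives $|c_k|\le C^j|q|^{jk-\mu j^2/2}$. The choice $j=\lceil k/\mu\rceil$ yields \eqref{eq:gevrey}.

\emph{Case $\nu>0$.} Here $a<0$. The map $\sK^0_\nu\to\sE^\infty_{\le0}[1]$ factors through $\sE^\infty_{\le\mu}[1]$. By Lemma \ref{lem:qis} at $\infty$, the class of a representative $m$ in $H^1[\Gamma^\infty(\sE)]$ therefore comes from $H^1[\Gamma^\infty(\sE^\infty_{\le\mu})]$. So
\[
m=(y-\lambda)s+g,\qquad s\in\Gamma^\infty(\sE),\quad g\in\Gamma^\infty(\sE^\infty_{\le\mu}).
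\]
Since $Y=O(x^a)$, the series $\hat g=-\sum_{i\ge0}\lambda^{-i-1}y^ig$ converges $x^{-1}$-adically, and $(y-\lambda)\hat g=g$. Write $\hat g=\sum f_kx^{-k}e$. As $(y^r-\lambda^r)\hat g$ is a convergent series, we have for $k>0$
\[
|f_k|\le C^k+\sum_{0\le l\le k-|a|}C^{k-l}|q|^{-rl}|f_l| .
\]
For these $l$ we have $\nu l^2/2+rl\le\nu k^2/2$, because $\nu=r/|a|$. By induction, $f_k$ satisfies \eqref{eq:gevrey} with a larger constant. This bound survives a convergent change of basis, so $\hat s=s+\hat g$ is as required.
\end{proof}

\begin{lemma}\label{lem:incl}
We have $\sG_\nu\subset\check\sE^0_{\le\nu}$ for all $\nu\in\mathbb Q$.
\end{lemma}

\begin{proof}
Take $m=(y-\lambda)\hat s$ as in Lemma \ref{lem:series}. The value at $q^j\lambda$ of the corresponding invariant section is the class of $x^jm$ in $M/(y-q^j\lambda)M$. Write $\hat s=s_{<j}+s_{\ge j}$ according to the index $k$, and put
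\[
m_j=m-(y-\lambda)s_{<j}=(y-\lambda)s_{\ge j}\in R\otimes M .
\]
Then $x^jm_j$ has the same class as $x^jm$.

Let $b(x)$ be a polynomial clearing the denominators of $B$ and of $m$. The first expression for $m_j$ shows that the coordinates of $bm_j$ are Laurent polynomials with exponents at least $-j-c$. The second shows that the exponents are at most $-j+c$. Here $c$ does not depend on $j$. Hence $x^jm_j$ lies in $R\otimes M_0$ for a fixed finite-dimensional subspace $M_0\subset M$. Its coordinates involve only $c_j,\dots,c_{j+2c}$, with factors of size at most $C^j$. So they are bounded by $C^j|q|^{-\nu j^2/2}$.

A basis of $M_0$ has rational coordinates in a basis of $\check V$. At $y=q^j\lambda$ these are holomorphic and $O(C^j)$ for large $j$. So our section lies in $\check\sE^0$, and its coordinates at $q^j\lambda$ are bounded by $C^j|q|^{-\nu j^2/2}$.

On the other hand, a nonzero invariant section $fe$ of a pure piece \eqref{eq:pure} satisfies
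\[
f(q^{ri}\lambda)=\lambda^{-ai}q^{-ar\binom i2}f(\lambda)\Omega^{-i}.
\]
This violates the bound if $a/r>\nu$. Descending through the slope filtration, we find that the section lies in $\check\sE^0_{\le\nu}$.
\end{proof}

We now finish the proof of Proposition \ref{prop:Mellin}. Let $\sG=\bigcup_\nu\sG_\nu$. It is contained in $\check\sE^0$ and has the same rank, so $\deg\sG\le\deg\check\sE^0$. In both filtrations the graded piece of index $\nu$ has slope $\nu$. Therefore
\[
\deg\sG-\deg\check\sE^0=\int_{\mathbb R}\bigl(\rk\check\sE^0_{\le\nu}-\rk\sG_\nu\bigr)\,d\nu ,
\]
and the integrand is nonnegative by Lemma \ref{lem:incl}. So $\sG=\check\sE^0$ and all the ranks agree. Since $\sG/\sG_\nu$ is locally free, $\sG_\nu=\check\sE^0_{\le\nu}$. The filtration at $\infty$ is identified by the symmetric argument. \qed

\section{Application to local data and the index of rigidity}\label{sec:idx}

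At a point $z\in E$ with local parameter $t$, there is a basis $e_i$ of $\sE^0$ such that $t^{-\kappa_i}e_i$ is a basis of $\sE^\infty$. The positive integers $\kappa_i(z)$ are the lengths of the cyclic summands of $\sZ_z$. The negative ones are minus the lengths of those of $\sP_z$. The operation $\mathfrak t$ adds $1$ to every $\kappa_i(o)$ and does not change the other $\kappa_i(z)$.

The \emph{unipotent blocks} of a semistable bundle of degree zero are its indecomposable summands which are iterated extensions of $\cO$. Under $\Phi$ they correspond to the cyclic torsion sheaves at $o$. We put a hat on the data of $\F^+(V)$.

\begin{corollary}\label{cor:local}
Let $V$ be as in Theorem \ref{thm:RH}. Up to a shift, the functor $\Phi\circ\Phi$ sends
\[
\gr^0_\mu\mapsto\widehat\gr{}^\infty_\mu\quad(\mu>0),\qquad
\sZ\mapsto\widehat\sP,\qquad
\gr^\infty_\mu\mapsto\widehat\gr{}^0_\mu\quad(\mu<0).
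\]
With $\mu'=\mu/(1-\mu)$, the functor $\Phi\circ(\,\cdot\otimes\cO(o))\circ\Phi$ sends, up to a shift,
\begin{gather*}
\gr^\infty_\mu\mapsto\widehat\gr{}^0_{\mu'}\quad(0<\mu<1),\qquad
\gr^\infty_1\mapsto\widehat\sZ,\qquad
\gr^\infty_\mu\mapsto\widehat\gr{}^\infty_{\mu'}\quad(\mu>1),\\
\sP\mapsto\widehat\gr{}^\infty_{-1},\qquad
\gr^0_\mu\mapsto\widehat\gr{}^\infty_{\mu'}\quad(\mu<0).
\end{gather*}
Apart from unipotent blocks, $\Phi\circ\Phi$ sends $\gr^\infty_0$ to $\widehat\gr{}^0_0$ and $\gr^0_0$ to $\widehat\gr{}^\infty_0$.

For the unipotent blocks, list their ranks in $\gr^\infty_0$ and minus their ranks in $\gr^0_0$. Complete the list by zeros to length $\deg\sE-\deg\sE^0_{\le0}-\deg\sE^\infty_{\le0}$, and add $1$ to every entry. The positive entries are then the ranks of the unipotent blocks of $\widehat\gr{}^0_0$, and the negative entries are minus those of $\widehat\gr{}^\infty_0$.
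\end{corollary}

\begin{proof}
The operation $\mathfrak m$ sends the pieces \eqref{eq:pieces}, through $\Phi$, to the new $\gr^0_{-1/\mu}$, $\gr^0_0$, $\gr^0_{-1/\mu}$ and $\sZ$, respectively. The symmetric statement holds at $\infty$. Apply this twice, with $\mathfrak t$ in between. The stated length is the rank of $\Phi\sK$, and the list consists of the integers $\kappa_i(o)$ of $\check V$.
\end{proof}

\begin{definition}
Put $r^\bullet_\mu=\rk\gr^\bullet_\mu$. The \emph{index of rigidity} of $V$ is
\[
\idx V=\sum_{\bullet=0,\infty}\Bigl(\sum_\mu\dim\End\gr^\bullet_\mu-\sum_{\mu_1<\mu_2}(\mu_2-\mu_1)r^\bullet_{\mu_1}r^\bullet_{\mu_2}\Bigr)-\sum_{z\in E}\sum_{i<j}|\kappa_i(z)-\kappa_j(z)| .
\]
\end{definition}

The following identity is obtained by counting the pairs $i<j$ separated by each half-integer:
\begin{equation}\label{eq:kappa}
\sum_{z}\sum_{i<j}|\kappa_i(z)-\kappa_j(z)|=n(\deg\sZ+\deg\sP)-\dim\End\sZ-\dim\End\sP .
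\end{equation}
Suppose that $B$ is a Fuchsian polynomial matrix of degree $N$. Suppose also that no two distinct zeros of $\det B$, and no two distinct eigenvalues of its constant or of its leading coefficient, are congruent modulo $q^\Z$. Then \eqref{eq:kappa} shows that $\idx V$ is the sum of the squares of the multiplicities in the spectral type, minus $n^2N$. This is the index of Sakai and Yamaguchi \cite{SY}; see \cite{RS} for its cohomological meaning.

\begin{theorem}\label{thm:idx}
If $V$ is irreducible and not exceptional, then $\idx\F^+(V)=\idx V$.
\end{theorem}

\begin{proof}
Every module of rank one has index $2$, which settles the case $T_xu=cu$. Otherwise we use Theorem \ref{thm:RH}. The operation $\mathfrak t$ clearly preserves the index, so it remains to treat $\mathfrak m$.

List the sheaves $\gr^0_\mu$ by increasing slope, then $\sZ$, then the $\gr^\infty_\mu$ by increasing slope, and finally $\sP$. Call them $\sG_1,\dots,\sG_l$. Let $v_i$ be the vector (rank, degree) of $\sG_i$, taken with a minus sign for the $\gr^\infty_\mu$ and for $\sP$. Then $\sum v_i=0$. Using \eqref{eq:kappa} and $\deg\sE^0+\deg\sZ=\deg\sE^\infty+\deg\sP$, we find
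\[
\idx V=\sum_i\dim\End\sG_i-\sum_{i<j}\det(v_i,v_j).
\]
By \eqref{eq:pieces}, $\mathfrak m$ permutes the list cyclically and applies $\Phi$ to its members. This preserves the first sum. It changes each $v_i$ by the rotation $(r,a)\mapsto(a,-r)$, which preserves determinants. The second sum is invariant under cyclic permutations, because $\sum v_i=0$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Summary}

We extended the $q$-middle Laplace transform to all rational systems and found the exact conditions for inversion and for irreducibility over rational functions (Theorem \ref{thm:main} and Proposition \ref{prop:test}). We extended it to several variables and to connection-preserving deformations (Theorem \ref{thm:several} and Corollary \ref{cor:def}). For irreducible systems we computed its effect on the connection and Stokes data (Theorem \ref{thm:RH}), on the local data (Corollary \ref{cor:local}), and on the index of rigidity (Theorem \ref{thm:idx}).

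\subsection{Future work}

Two questions are not settled here.
\begin{itemize}
\item[(i)] The minimal system constructed in the proof of Theorem \ref{thm:main} may have a polynomial part. We do not know whether an irreducible system which is bounded at infinity always has a minimal form which is also bounded there. If so, the matrix formula \eqref{eq:bounded} would suffice to compute $\F^+$ for all such systems.
\item[(ii)] Theorem \ref{thm:RH} is proved for irreducible systems in one variable. For reducible systems the intermediate modules may have torsion, and the operations $\mathfrak m$ and $\mathfrak t$ would have to be extended to connection data with torsion.
\end{itemize}

\end{document}
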